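\documentclass[11pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Abelian Higgs vortex lines: finite energy wave maps and long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider solutions of the critically coupled Abelian Higgs model in $\R^{1+3}$ made of $N$ nearly parallel vortex lines which vary on the scale $1/\e$. Geevechi, and later Geevechi and Jerrard, constructed such solutions near a smooth wave map into the vortex moduli space, for $0\le t<T_0/\e$ and some $T_0>0$.

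We prove an estimate which applies to all solutions starting near the moduli space in energy, and whose constants involve only the range and the length of the wave map. It shows that every wave map of locally finite energy is an adiabatic limit on all of $\R^{1+1}$, and that weak convergence of the data is enough if they carry no energy in massive modes and do not oscillate on the scale of the vortex core. For regular wave maps of finite length the approximation lasts for a time of order $\e^{-3}$. For wave maps which are constant near infinity, Geevechi's theorem holds with $T_0=\infty$. Two examples show that the error bound is optimal when $N\ge2$, and that neither condition on the data can be removed.

The proof writes the equations as a first order system in null coordinates and estimates a relative energy along characteristics.
\end{abstract}

\tableofcontents

\chapter{Vortices in the Abelian Higgs Model}

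\section{Introduction}
The unknowns of the Abelian Higgs model are a complex function $\Phi$ and a real one-form $A$ on $\R^{1+3}$. We use coordinates $(t,y,z)$ with $y\in\R^2=\C$, and write $D_j=\p_j-iA_j$, $F_{jk}=\p_jA_k-\p_kA_j$ and $(a,b)=\Re(a\bar b)$. At the critical coupling the equations are
\begin{equation}\label{AHM}
\begin{split}
S_\Phi&:=D_0D_0\Phi-\sum_{j=1}^3D_jD_j\Phi+\tfrac12(|\Phi|^2-1)\Phi=0,\\
S_j&:=\p_0F_{0j}-\sum_{k=1}^3\p_kF_{kj}-(i\Phi,D_j\Phi)=0,\qquad j=0,1,2,3.
\end{split}
\end{equation}
They are invariant under the gauge transformations $(\Phi,A)\mapsto(e^{i\chi}\Phi,A+d\chi)$.

Modulo gauge, the static planar solutions of degree $N\ge1$ form a Riemannian manifold $M_N$ \cite{JT}. Following a proposal of Manton \cite{Man}, Stuart \cite{Stu} and Palvelev \cite{Pal} proved that slow planar vortices follow geodesics of $M_N$. In three dimensions, geodesics are replaced by wave maps $q:\R^{1+1}\to M_N$. Geevechi \cite{Gee} showed that if $q$ is smooth and constant near $\pm\infty$, then \eqref{AHM} has a solution whose slice at $(t,z)$ is close to the vortex $q(\e t,\e z)$. The error is $O(\e^{3/2})$ in $H^3(\R^3)$, for $0\le t<T_0/\e$ and some $T_0>0$.

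Geevechi and Jerrard \cite{GJ} extended the construction to higher dimensions and to parabolic and near-critical equations, and obtained pointwise bounds. They also work on an interval $[0,T_0/\e)$, with the derivatives of $q$ in a high Sobolev space. In three dimensions they allow perturbations of the data of size $\e^2$ in $H^5\times H^4$, subject to an orthogonality condition. For static minimizers, a compactness theorem at the level of the energy was recently proved by Li and Orriols \cite{LO}.

We improve the result for \eqref{AHM} in the regularity of $q$, in the class of solutions, and in the length of time. The central statement, Theorem \ref{T1}, has the form
\begin{equation}\label{rough}
\text{distance to the wave map at time }t=T/\e\ \lesssim\ \sigma+\eta T .
\end{equation}
Here $\sigma$ is a weak distance between the initial data, and $\eta\ge\e^2$ measures the initial energy in massive modes and short waves. The constant does not depend on $T$. We deduce the following.
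\begin{itemize}
\item The adiabatic limit holds for every wave map with data in $H^1_{loc}\times L^2_{loc}$, on all of $\R^{1+1}$, with no condition at infinity (Theorem \ref{T2}).
\item For regular wave maps of finite length, the error in $M_N$ is $O(\e^2+\e^3|t|)$ for $|t|\le c\e^{-3}$ (Corollary \ref{C1}).
\item The theorem of \cite{Gee} holds with $T_0=\infty$, in every $H^k$ (Theorem \ref{T3}).
\end{itemize}
One might hope that every family with bounded rescaled energy converges to a wave map. Theorem \ref{T4} shows that for $N\ge2$ this is false and the term $\eta T$ in \eqref{rough} is attained.

Several earlier ideas enter the proof. The splitting of a field into a vortex and an orthogonal remainder is Stuart's \cite{Stu}. In \cite{GJ} it is avoided because of an expected loss of derivatives; the first order system used here loses none. That the dangerous terms in the equation for the zero modes are divergences was observed in \cite{Gee,GJ}. The $L^1$ theory of wave maps in null coordinates is due to Keel and Tao \cite{KT}; see \cite{BJR} for forced equations. Relative energies are a standard tool, going back to Dafermos and DiPerna. The exact travelling waves behind Theorem \ref{T3} come from the physics literature \cite{VV,Dz}. So do the two mechanisms in Theorem \ref{T4}: the force exerted by an excited shape mode \cite{AMMW}, whose finite dimensional analogue is classical \cite{RU}, and the excitation of that mode by short waves \cite{BJQU,ABQ}.

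\subsection{Organization of the paper}
Section \ref{static} collects the facts about planar vortices. Chapter \ref{ch2} states and proves the results. The appendix contains three auxiliary proofs.

\section{The static model in two dimensions}\label{static}
Throughout, $\|\cdot\|$ and $\ip\cdot\cdot$ are the norm and the real inner product of $L^2(\R^2)$, and $H^\infty=\bigcap_kH^k(\R^2)$.

\subsection{The Bogomolny map}
Put $\p=\p_1-i\p_2$ and $\bar\p=\p_1+i\p_2$. A planar configuration is a pair $u=(\Phi,a)$ with $a=A_1+iA_2$. A gauge transformation acts by $\chi\cdot u=(e^{i\chi}\Phi,a+\bar\p\chi)$. For $X=(\xi,\beta):\R^2\to\C^2$ write $X_\phi=\xi$ and $JX=(i\xi,0)$, and define
\begin{gather*}
B(u)=(B_1,B_2)=\big((\bar\p-ia)\Phi,\ F_{12}+\tfrac12(|\Phi|^2-1)\big),\\
G_u\chi=(i\chi\Phi,\bar\p\chi),\qquad G_u^*X=(i\Phi,\xi)-\Re\,\p\beta,\\
\cD_uX=\big((\bar\p-ia)\xi-i\Phi\beta,\ \bar\Phi\xi-i\p\beta\big),\qquad
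X'\diamond X=(-i\beta'\xi-i\xi'\beta,\ \bar\xi'\xi).
\end{gather*}
The adjoint of $\cD_u$ is $\cD_u^*(w_1,w_2)=(-(\p-i\bar a)w_1+\Phi w_2,\ i\bar\Phi w_1-i\bar\p w_2)$. Direct computation gives
\begin{gather}
\cD_{u+v}X=\cD_uX+v\diamond X,\qquad B(u+v)+(0,iG_u^*v)=B(u)+\cD_uv+\tfrac12v\diamond v,\label{alg}\\
(\cD_u\cD_u^*(w_1,w_2))_2=(-\Delta+|\Phi|^2)w_2+\bar B_1w_1,\qquad(\cD_u\cD_u^*(0,w_2))_1=B_1w_2.\label{DD}
\end{gather}

\subsection{The moduli space and its metric}
We identify $M_N$ with $\C^N=\R^{2N}$ through the coefficients $p=(p_0,\dots,p_{N-1})$ of the polynomial $\prod_j(y-z_j)=y^N+\sum_jp_jy^j$. We write $|\cdot|$ for the Euclidean norm. Greek indices run over the $2N$ real coordinates and are summed when repeated.

We use the following facts from \cite{JT,Stu,Pal}; see also \cite[Chapter 1]{Gee} and \cite[Section 2]{GJ}. All bounds are uniform for $p$ in compact sets.
\begin{enumerate}
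\item For each $p$ there is a finite energy solution $u_p=(\phi_p,\alpha_p)$ of $B(u)=0$ with zeros $z_j$, unique up to gauge. It satisfies $|\phi_p|<1$ and $\int(1-|\phi_p|^2)=4\pi N$. The function $h=\log|\phi_p|^2$ solves $\Delta h=e^h-1+4\pi\sum\delta_{z_j}$ and decays exponentially, with all its derivatives in $(y,p)$. The representative whose phase is that of the polynomial is smooth in $(y,p)$.

For large $|y|$ this phase is $N\arg y+\sum\arg(1-z_j/y)$. We remove the sum, outside a large disc, by a gauge transformation depending smoothly on $p$. With this normalization $p\mapsto u_p-u_0$ is smooth into $H^\infty$.
\item The operator $L_p=G_p^*G_p=-\Delta+|\phi_p|^2$ is an isomorphism $H^{k+2}\to H^k$ for every integer $k$. Here $G_p=G_{u_p}$. Since $L^1\subset H^{-2}$, the inverse is bounded from $L^1$ to $L^2$.
\item Let $\chi_\mu=L_p^{-1}G_p^*\p_\mu u_p$. The zero modes $n_\mu=\p_\mu u_p-G_p\chi_\mu\in H^\infty$ form a basis of the kernel of $\cD_p=\cD_{u_p}$, and
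\begin{equation}\label{coer}
\|v\|_{H^1}\le C\|\cD_pv\|\qquad\text{if }\ip v{n_\mu}=0\text{ for all }\mu.
\end{equation}
\end{enumerate}
The metric is $g_{\mu\nu}=\ip{n_\mu}{n_\nu}$. It is complete (Lemma \ref{Lspec}). We write $n(Y)=Y^\mu n_\mu$, so that $\|n(Y)\|=|Y|_g$.

Set $m_{\nu\mu}=(\p_\nu-\chi_\nu J)n_\mu$. Since $J$ is skew, $\p_\nu g_{\mu\lambda}=\ip{m_{\nu\mu}}{n_\lambda}+\ip{n_\mu}{m_{\nu\lambda}}$. Also $m_{\nu\mu}-m_{\mu\nu}=-G_p(\p_\nu\chi_\mu-\p_\mu\chi_\nu)$ is orthogonal to the zero modes. These two properties characterize the Levi-Civita connection $\nabla$, so
\begin{equation}\label{chris}
\ip{m_{\nu\mu}}{n_\lambda}=g_{\lambda\kappa}\Gamma^\kappa_{\nu\mu}.
\end{equation}

\subsection{Configurations near the moduli space}
For $u\in u_0+H^\infty$ and $p\in M_N$ let $d(u,p)=\inf_{\chi\in H^\infty}\|\chi\cdot u-u_p\|$. The next lemma is proved in the appendix. It is important that it asks for closeness only in $L^2$.

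\begin{lemma}\label{Ldec}
For each compact $K\subset M_N$ there are $\delta_0,C>0$ with the following property. If $p\in K$ and $d(u,p)<\delta_0$, then there are $Q\in M_N$ and $\chi\in H^\infty$ such that
\begin{equation}\label{dec}
\chi\cdot u=u_Q+v,\qquad G_Q^*v=0,\qquad\ip v{n_\mu(Q)}=0,
\end{equation}
and
\begin{equation}\label{decest}
|Q-p|+\|v\|\le Cd(u,p),\qquad\|v\|_{H^1}\le C\|B(u)\|.
\end{equation}
The pair $(Q,\chi)$ is the only solution of \eqref{dec} with $|Q-p|+\|v\|$ small. It does not depend on $p$, and it depends smoothly on parameters when $u$ does. If $u=u_p+w$ with $\|w\|<\delta_0$, then
\begin{equation}\label{zeromode}
|\ip w{n_\mu(p)}|\le C(|Q-p|+\|w\|^2).
\end{equation}
\end{lemma}

\chapter{Vortex lines and wave maps over long times}\label{ch2}

\section{Notation}
\begin{enumerate}
\item Let $0<\e\le1$, $\tau=\e t$ and $\zeta=\e z$. Put $x^\pm=(\tau\pm\zeta)/2$ and $\p_\pm=\p_\tau\pm\p_\zeta=\p/\p x^\pm$. Set $A_\tau=A_0/\e$, $A_\zeta=A_3/\e$, $A_\pm=A_\tau\pm A_\zeta$ and $D_\pm=\p_\pm-A_\pm J$. The subscripts $\tau,\zeta$ and $\pm$ on $D$, $X$ and $V$ are related in the same way.

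\item A field $(\Phi,A)$ is a family of planar configurations $u(\tau,\zeta)$ together with $A_\tau,A_\zeta$. It is \emph{regular} if $(u-u_0,A_\tau,A_\zeta)$ is a smooth function of $(\tau,\zeta)$ with values in $H^\infty$. This is a qualitative condition, and regular data give global regular solutions (Lemma \ref{Lgwp}). Define
\[
X_\pm=\p_\pm u-G_uA_\pm,\qquad W_\pm=\e^{-1}(B_1,\,B_2\pm iF_{03}),\qquad\|W\|=\|W_+\|=\|W_-\|.
\]
The energy per unit length in $z$ is $\pi N+\frac{\e^2}4(\|X_+\|^2+\|X_-\|^2+2\|W\|^2)$.

\item Where Lemma \ref{Ldec} applies, we use the gauge in which $u=u_Q+v$, and the zero modes are taken at $Q(\tau,\zeta)$. We split $X_\pm=n(V_\pm)+X_\pm^\perp$, with $V_\pm\in\R^{2N}$ and $X^\perp_\pm$ orthogonal to the zero modes.

\item The \emph{lift} $U_q$ of a smooth map $q(\tau,\zeta)$ is the field $u=u_q$, $A_\pm=\chi_\mu(q)\p_\pm q^\mu$. It has $X_\pm=n(\p_\pm q)$. The \emph{lifted data} of a smooth pair $(q_0,q_1)$ are
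\[
u=u_{q_0},\qquad A_\zeta=\chi_\mu(q_0)\p_\zeta q_0^\mu,\qquad X_\tau=n(q_1),\qquad F_{03}=0 .
\]
They satisfy the constraint $S_0=0$, and have $v=0$, $W_\pm=0$ and $X_\pm=n(q_1\pm q_0')$.

\item For $I=[\zeta_0-T,\zeta_0+T]$ let $\cT=\{\tau\ge0,\ |\zeta-\zeta_0|+\tau\le T\}$ and $\cT_s=\cT\cap\{\tau\le s\}$. Let $I_\tau$ be the section of $\cT$ at time $\tau$. A segment is \emph{$\pm$-admissible} if it is horizontal or parallel to $\p_\pm$. Double integrals are taken with respect to $dx^+dx^-$.

\item A wave map is a solution of $\p_+\p_-q+\Gamma_q(\p_+q,\p_-q)=0$, and its data are $(q_0,q_1)=(q,\p_\tau q)|_{\tau=0}$. Data in $H^1_{loc}\times L^2_{loc}$ determine a wave map on $\R^{1+1}$ as a limit of smooth ones; see Section \ref{secwm}.
\end{enumerate}

\section{Main results}
In the first theorem, $Y_\pm$ are smooth approximations to the initial velocities $V_\pm$, which may be chosen freely.

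\begin{theorem}\label{T1}
Let $K\subset M_N$ be compact and $\Lambda\ge1$. There are $c,C>0$, depending only on $K$ and $\Lambda$, such that the following holds. Let $I$ have length $2T\ge2$. Let $q:\cT\to K$ be a smooth wave map and $Y_\pm:I\to\R^{2N}$ smooth functions, with
\[
\|\p_\pm q(0,\cdot)\|_{L^1(I)}+\|Y_\pm\|_{L^1(I)}+\|Y_\pm\|_{L^2(I)}\le\Lambda.
\]
Let $(\Phi,A)$ be a regular solution of \eqref{AHM} over $\cT$ with $d(u,q)\le c$ at $\tau=0$. Define, at $\tau=0$,
\begin{align*}
\eta&=\int_I\Big(\|W\|^2+\sum_\pm\|X_\pm-n(Y_\pm)\|^2\Big)d\zeta+\e^2\Big(1+\sum_\pm\|Y_\pm'\|_{L^1(I)}\Big)^2,\\
\sigma&=\sup_I|Q-q|+\sup_{\text{intervals }I'\subset I}\Big|\int_{I'}(V_\tau-\p_\tau q)\,d\zeta\Big|.
\end{align*}
If $\sigma+\eta T\le c$, then the decomposition \eqref{dec} exists on $\cT$, and
\begin{equation}\label{main1}
\sup_\cT|Q-q|\le C(\sigma+\eta T),\qquad\sup_\cT\|v\|^2\le C\e\eta.
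\end{equation}
Moreover, with $\ell_\pm(\tau,\zeta)=|Y_\pm|_g(\zeta\pm\tau)$, for $0\le\tau\le T$ we have
\begin{equation}\label{main2}
\int_{I_\tau}\Big(\|W\|^2+\e^{-2}\|v\|_{H^1}^2+\sum_\pm\|X^\perp_\pm\|^2+\sum_\pm(\|X_\pm\|-\ell_\pm)^2\Big)d\zeta\le C\eta.
\end{equation}
If the solution is given only over $\cT_s$, the conclusions hold on $\cT_s$.
\end{theorem}

\begin{corollary}\label{C1}
Let $q$ be a smooth wave map with $q_0',q_1\in W^{1,1}(\R)$. There are $c,C>0$ such that, for small $\e$, the solution with the lifted data of $(q_0,q_1)$ satisfies
\[
|Q-q|\le C\e^2(1+|\tau|),\qquad\|v\|\le C\e^{3/2}
\]
for all $\zeta$ and all $|\tau|\le c\e^{-2}$, that is, for $|t|\le c\e^{-3}$.
\end{corollary}

\begin{theorem}\label{T2}
Let $q:\R^{1+1}\to M_N$ be the wave map with data $(q_0,q_1)\in H^1_{loc}\times L^2_{loc}$. Let $(\Phi^\e,A^\e)$ be regular solutions whose data satisfy, on every bounded interval $I$ and as $\e\to0$:
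\begin{enumerate}
\item[(H1)] $\sup_Id(u^\e,q_0)\to0$, the $V^\e_\pm$ are bounded in $L^2(I)$, and $V_\tau^\e\to q_1$ weakly in $L^2(I)$;
\item[(H2)] $\int_I\big(\|W^\e\|^2+\sum_\pm\|(X_\pm^\e)^\perp\|^2\big)d\zeta\to0$;
\item[(H3)] $\sup_{|s|\le\e}\|V^\e_\pm(\cdot+s)-V^\e_\pm\|_{L^2(I)}\to0$.
\end{enumerate}
Then $d(u^\e,q)\to0$ locally uniformly on $\R^{1+1}$, and (H2) holds at every time, locally uniformly in $\tau$. Such solutions exist for every $(q_0,q_1)$.
\end{theorem}

Condition (H3) is automatic when $V_\pm^\e$ converge strongly in $L^2_{loc}$. It also allows oscillations of fixed energy at any wavelength much longer than the vortex core.

\begin{theorem}\label{T3}
(a) Let $q$ be a smooth wave map with $q_0',q_1$ supported in $[-R,R]$. Let $k\ge3$ and $T>0$. There is $C$ such that for small $\e$, \eqref{AHM} has a solution $U=(\Phi,A)$ on $[-T/\e,\infty)\times\R^3$ with
\[
\sup_{t\ge-T/\e}\ \sum_{j=0}^k\|\p_t^j(U-U_q)(t)\|_{H^{k-j}(\R^3)}\le C\e^{3/2}.
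\]
Here the norms are those of $(\Phi,A_0,\dots,A_3)$ in the variables $(y,z)$.

(b) If $q$ is a wave map with $q_0',q_1\in L^1(\R)\cap L^2_{loc}$, then there are solutions on $[0,\infty)\times\R^3$ with $\sup_{\tau\ge0,\,\zeta\in\R}d(u^\e,q)\to0$.
\end{theorem}

The components $A_0,A_3$ of $U_q$ in (a) are $O(\e)$ pointwise and $O(\e^{1/2})$ in $H^k(\R^3)$. So (a) with $k=3$ gives the estimates of the main theorem of \cite{Gee} for all $t\ge0$, with the vortices normalized as in Section \ref{static}.

\begin{theorem}\label{T4}
(a) Let $N\ge2$. There are $p\in M_N$ and $c_1>0$ such that, whenever $T\ge1$ and $\e^2\le\eta_0\le c_1/T$, there is a regular solution for which, with $q\equiv p$ and $Y_\pm=0$,
\[
\sigma=0,\qquad\eta\le5\eta_0,\qquad\sup_\cT|Q-q|\ge c_1\eta_0T.
\]
For $T=1$ and fixed $\eta_0$ these solutions satisfy (H1) and (H3), but no subsequence converges to a wave map as $\e\to0$.

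(b) Let $N\ge1$. There are lifted data satisfying (H1) and (H2) whose solutions have
\[
\liminf_{\e\to0}\ \sup_{0\le\tau\le1}\int_0^1\|W^\e\|^2d\zeta>0 .
\]
\end{theorem}

Thus neither (H2) nor (H3) can be dropped from Theorem \ref{T2}. Taking $\eta_0=\e^2$ in (a) shows that the time scale $\e^{-3}$ is optimal in the class $\eta=O(\e^2)$. We do not know whether Theorem \ref{T3} can hold on the whole time axis with a single solution, nor whether (H3) is needed for the convergence $d(u^\e,q)\to0$ alone.

\section{Sketch of the proof}
There are three steps.
\begin{enumerate}
\item \textbf{Reduction to $1+1$ dimensions.} Each pair $(X_\pm,W_\pm)$ solves a first order system with its own conservation law. We test it against zero modes whose phase is rotated by a potential for $F_{03}$. The result is the wave map equation for $Q$, up to a divergence, a force of size $\|W\|^2$, and a small multiple of $\|X_+\|\|X_-\|$.
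\item \textbf{Relative energy.} We transport $Y_\pm$ in parallel along $Q$, rather than along $q$, and measure the distance from $X_\pm$ to $n(Y_\pm)$. The main error is $\ell_+\|W\|^2$. The function $\ell_+$ depends only on $x^+$, and $\|W\|^2$ is the flux through the lines $x^+=\text{const}$. Gronwall's inequality in $x^+$ therefore costs only a factor $\exp(C\int\ell_+)$, however large $T$ is.
\item \textbf{Stability of wave maps.} The force has integral $O(\eta T)$ over $\cT$, and a uniform estimate for forced wave maps gives \eqref{main1}.
\end{enumerate}
For Theorem \ref{T3}, the lift of $q$ is an exact solution once the left and right moving waves have separated. We solve backwards from that time, and Theorem \ref{T1} controls the zero modes.

\section{Rewriting the equations}

\subsection{A first order system}
\begin{lemma}\label{Lfirst}
A regular field solves \eqref{AHM} if and only if
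\begin{equation}\label{first}
\e D_\mp X_\pm=-\cD_u^*W_\pm,\qquad\p_\pm F_{03}=\pm G_u^*X_\pm .
\end{equation}
In that case
\begin{equation}\label{cons}
\e D_\pm W_\pm=\cD_uX_\pm,\qquad\p_\mp\|X_\pm\|^2+\p_\pm\|W\|^2=0.
\end{equation}
\end{lemma}
\begin{proof}
For every field, the definitions give
\begin{equation}\label{Sform}
\begin{gathered}
(S_\Phi,S_1+iS_2)=\e^2(D_\tau X_\tau-D_\zeta X_\zeta)+\cD_u^*B(u),\\
S_0=\e(\p_\zeta F_{03}-G_u^*X_\tau),\qquad S_3=\e(\p_\tau F_{03}-G_u^*X_\zeta).
\end{gathered}
\end{equation}
The identities $[D_0,D_3]=-iF_{03}$ and $dF=0$ give
\[
\e^2(D_\tau X_\zeta-D_\zeta X_\tau)=-G_uF_{03}=-\cD_u^*(0,iF_{03}).
\]
Adding and subtracting proves the equivalence. By \eqref{alg} and the gauge covariance of $B$, we have $D_\pm B(u)+(0,iG_u^*X_\pm)=\cD_uX_\pm$. With \eqref{first}, this is the first equation in \eqref{cons}. Pair it with $W_\pm$, pair the first equation in \eqref{first} with $X_\pm$, and add, to get the second.
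\end{proof}

\subsection{The modulation equations}
In the rest of this section we consider a regular solution with $u=u_Q+v$ as in \eqref{dec}, where $Q$ lies in a compact set and $\|v\|$ is small. Constants depend only on that set. Define
\[
\theta=L_Q^{-1}F_{03},\qquad\rho^2=\|v\|^2+\|\theta\|^2,\qquad b_\pm=A_\pm-\chi_\mu(Q)\p_\pm Q^\mu,\qquad\hat D_\pm=D_\pm+b_\pm J.
\]
By \eqref{decest},
\begin{equation}\label{rhoW}
\rho\le\|v\|_{H^1}+\|\theta\|_{H^2}\lesssim\e\|W\|.
\end{equation}

\begin{lemma}\label{Lkin}
We have
\begin{gather}
|\p_\pm Q|+\|b_\pm\|\lesssim\|X_\pm\|,\qquad|\p_\pm Q-V_\pm|+\|\p_\pm\theta\pm b_\pm\|\lesssim\rho\|X_\pm\|,\label{kin}\\
|\p_\pm\rho^2|\lesssim\rho\|X^\perp_\pm\|+\rho^2\|X_\pm\|.\label{drho}
\end{gather}
\end{lemma}
\begin{proof}
Differentiating $u=u_Q+v$ gives
\begin{equation}\label{Xdec}
X_\pm=n(\p_\pm Q)+\hat D_\pm v-G_Qb_\pm-b_\pm Jv.
\end{equation}
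Differentiating the two constraints in \eqref{dec} gives
\[
\ip{\hat D_\pm v}{n_\mu}=-\p_\pm Q^\nu\ip v{m_{\nu\mu}},\qquad G_Q^*\hat D_\pm v=-(i\,n(\p_\pm Q)_\phi,v_\phi).
\]
Also $G_Q^*(b_\pm Jv)=b_\pm(\phi_Q,v_\phi)$. Project \eqref{Xdec} on the zero modes, and separately apply $L_Q^{-1}G_Q^*$ to it. Since $L_Q^{-1}$ maps $L^1$ to $L^2$, we get
\[
|\p_\pm Q-V_\pm|+\|b_\pm+L_Q^{-1}G_Q^*X_\pm\|\lesssim\|v\|\,(|\p_\pm Q|+\|b_\pm\|).
\]
For small $\|v\|$ this proves the first estimate in \eqref{kin}, and then the right side is $O(\rho\|X_\pm\|)$.

Next, by \eqref{first},
\[
L_Q\p_\pm\theta=\pm G_Q^*X_\pm\pm(iv_\phi,(X_\pm)_\phi)-\theta\,\p_\pm|\phi_Q|^2 .
\]
Hence $\|\p_\pm\theta\mp L_Q^{-1}G_Q^*X_\pm\|\lesssim\rho\|X_\pm\|$, which completes \eqref{kin}. As $G_Q^*X_\pm=G_Q^*X^\perp_\pm$, it also gives $\|\p_\pm\theta\|\lesssim\|X^\perp_\pm\|+\rho\|X_\pm\|$. Pairing \eqref{Xdec} with $v$ gives $\p_\pm\|v\|^2=2\ip v{X^\perp_\pm}$. This proves \eqref{drho}.
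\end{proof}

Define rotated zero modes $e^\pm_\mu$ and vector fields $P_\pm$ along $Q$ by
\[
e^\pm_\mu=\exp(\pm\theta J)\,n_\mu,\qquad g(P_\pm,\p_\mu)=\ip{X_\pm}{e_\mu^\pm}.
\]
The rotation multiplies the first component by $e^{\pm i\theta}$. So $\ip{e^\pm_\mu}{e^\pm_\nu}=g_{\mu\nu}$, and
\begin{equation}\label{rot}
\|e^\pm_\mu-n_\mu\|\lesssim\rho,\qquad\|e_\mu^\pm-n_\mu\|_{H^1}\lesssim\e\|W\|,\qquad|P_\pm-\p_\pm Q|\lesssim\rho\|X_\pm\|.
\end{equation}

\begin{proposition}\label{Pred}
Suppose that $\rho\le1$. There are smooth vector fields $h_\pm,f_\pm$ along $Q$ such that
\begin{equation}\label{red}
\nabla_\mp P_\pm=\nabla_\pm h_\mp+f_\pm,\qquad|h_\pm|\lesssim\rho\|X_\pm\|,\qquad|f_\pm|\lesssim\|W\|^2+\rho\|X_+\|\|X_-\|.
\end{equation}
More precisely,
\begin{equation}\label{force}
g(f_\pm,\p_\mu)=-\e^{-1}\ip{W_\pm}{\cD_ue^\pm_\mu}+O\big(\rho\|W\|^2+\rho\|X_+\|\|X_-\|\big).
\end{equation}
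\end{proposition}
\begin{proof}
Write $P_{+\mu}=g(P_+,\p_\mu)$. By \eqref{first},
\[
\p_-P_{+\mu}=-\e^{-1}\ip{W_+}{\cD_ue^+_\mu}+\ip{X_+}{D_-e^+_\mu}.
\]
Since $\cD_ue^+_\mu=\cD_Q(e^+_\mu-n_\mu)+v\diamond e_\mu^+$, the first term is $O(\|W\|^2)$ by \eqref{rhoW} and \eqref{rot}. For the second term,
\[
D_-e^+_\mu=\exp(\theta J)\big(\p_-Q^\nu m_{\nu\mu}+(\p_-\theta-b_-)Jn_\mu\big).
\]
So $\|D_-e_\mu^+-P_-^\nu m_{\nu\mu}\|\lesssim\rho\|X_-\|$ by \eqref{kin} and \eqref{rot}. This cancellation of $b_-$ is the purpose of the rotation.

Now pair \eqref{Xdec} with $m_{\nu\mu}$, use \eqref{chris}, and replace $-b_+$ by $\p_+\theta$ using \eqref{kin}. This gives
\[
\ip{X_+}{m_{\nu\mu}}=\Gamma^\kappa_{\nu\mu}P_{+\kappa}+\p_+s_{\nu\mu}+O(\rho\|X_+\|),\qquad s_{\nu\mu}=\ip v{m_{\nu\mu}}+\ip\theta{G_Q^*m_{\nu\mu}}.
\]
In particular $|s_{\nu\mu}|\lesssim\rho$ and $|\p_+s_{\nu\mu}|\lesssim\|X_+\|$. As $g(\nabla_-P_+,\p_\mu)=\p_-P_{+\mu}-\Gamma^\kappa_{\nu\mu}\p_-Q^\nu P_{+\kappa}$, we obtain
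\begin{equation}\label{almost}
g(\nabla_-P_+,\p_\mu)=-\e^{-1}\ip{W_+}{\cD_ue^+_\mu}+P_-^\nu\p_+s_{\nu\mu}+O(\rho\|X_+\|\|X_-\|).
\end{equation}
The same computation holds with $+$ and $-$ exchanged and $\theta$ replaced by $-\theta$. It shows in particular that $|\p_+P_-|\lesssim\|W\|^2+\|X_+\|\|X_-\|$. Define $h_-$ by $g(h_-,\p_\mu)=P_-^\nu s_{\nu\mu}$. Then
\[
P_-^\nu\p_+s_{\nu\mu}=g(\nabla_+h_-,\p_\mu)+O\big(\rho\|W\|^2+\rho\|X_+\|\|X_-\|\big).
\]
Inserting this in \eqref{almost} proves the claim for $P_+$. The claim for $P_-$ is symmetric.
\end{proof}

\section{Stability of wave maps}\label{secwm}
\begin{lemma}\label{Lcomp}
Let $K$ be compact and let $q,Q:\cT_s\to K$ be smooth. Suppose that $q$ is a wave map and
\begin{equation}\label{forced}
\p_+\p_-Q+\Gamma_Q(\p_+Q,\p_-Q)=\p_+k_-+\p_-k_++k_0 .
\end{equation}
Suppose that $|\p_\pm Q|+|\p_\pm q|\le\mathsf N_\pm=\lambda_\pm(x^\pm)+\mathsf z_\pm$, where $\lambda_\pm,\mathsf z_\pm\ge0$ and
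\[
\int\lambda_\pm\,dx^\pm\le\Lambda,\qquad\iint\mathsf z_+\mathsf z_-\le\gamma^2,\qquad\int_\Sigma\mathsf z_\pm\le\gamma
\]
for every $\pm$-admissible segment $\Sigma\subset\cT_s$. If $\gamma\le\gamma_0(K)$, then $r=Q-q$ satisfies $\sup_{\cT_s}|r|\le C(K,\Lambda)\,\mathsf S$, where
\[
\mathsf S=\sup_I|r|+\sup_{I'\subset I}\Big|\int_{I'}\p_\tau r\Big|+\sum_\pm\ \sup_{\Sigma\ \pm\text{-admissible}}\int_\Sigma|k_\pm|+\iint\big(|k_0|+\mathsf N_+|k_-|+\mathsf N_-|k_+|\big).
\]
\end{lemma}
\begin{proof}
The difference of the nonlinear terms in the two equations is
\[
\Gamma_Q(\p_+r,\p_-Q)+\Gamma_Q(\p_+q,\p_-r)+O(|r|\mathsf N_+\mathsf N_-).
\]
We move the derivatives off $r$. Using the equation for $q$, the expression becomes
\[
\p_+[\Gamma_Q(r,\p_-Q)]+\p_-[\Gamma_Q(\p_+q,r)]-\Gamma_Q(r,\p_+\p_-Q)+O(|r|\mathsf N_+\mathsf N_-).
\]
Substitute \eqref{forced} in the third term, and use $\Gamma_Q(r,\p_\pm k_\mp)=\p_\pm[\Gamma_Q(r,k_\mp)]+O(\mathsf N_\pm|k_\mp|)$. We arrive at $\p_+\p_-r=\p_+l_-+\p_-l_++l_0$ with
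\[
|l_\pm|\lesssim|r|\mathsf N_\pm+|k_\pm|,\qquad|l_0|\lesssim|r|\mathsf N_+\mathsf N_-+|k_0|+\mathsf N_+|k_-|+\mathsf N_-|k_+|.
\]
Integrate over the backward characteristic triangle $\cT(x)$ with vertex $x\in\cT_s$. If $\Sigma_\pm$ is its side parallel to $\p_\pm$, d'Alembert's formula gives
\[
|r(x)|\le C(K,\Lambda)\,\mathsf S+C(K)\Big(\sum_\pm\int_{\Sigma_\pm}|r|\mathsf N_\pm\,dx^\pm+\iint_{\cT(x)}|r|\mathsf N_+\mathsf N_-\Big).
\]
Let $E(x)=\exp\big(M\int^{x^+}\lambda_++M\int^{x^-}\lambda_-\big)\in[1,e^{2M\Lambda}]$. This weight is nondecreasing in $x^+$ and $x^-$, and $\lambda_\pm E=M^{-1}\p_\pm E$. So the last bracket is at most
\[
\big(2(M^{-1}+\gamma)+(M^{-1}+\gamma)^2\big)E(x)\sup_{\cT_s}(|r|/E).
\]
Divide by $E(x)$ and take the supremum. For $M$ large and $\gamma$ small, depending on $K$, this term is absorbed.
\end{proof}

Smooth data give a global smooth wave map into a complete manifold \cite{Gu}. Since $\nabla_\mp\p_\pm q=0$, the speed $|\p_\pm q|_g$ depends only on $x^\pm$. Hence the $g$-diameter of $q(\cT)$ is at most $C\sum_\pm\int_I|\p_\pm q|_g$. By completeness, $q(\cT)$ lies in a compact set determined by $q_0(\zeta_0)$ and this integral.

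Apply Lemma \ref{Lcomp} to two wave maps $q,\tilde q$, with $k_0=k_\pm=0$ and $\mathsf z_\pm=0$. It gives
\begin{equation}\label{wmlip}
\sup_\cT|q-\tilde q|\le C(K,\Lambda)\big(\|q_0-\tilde q_0\|_{L^\infty(I)}+\|q_1-\tilde q_1\|_{L^1(I)}\big).
\end{equation}
So if smooth data converge in $H^1_{loc}\times L^2_{loc}$, their wave maps $q^j$ converge locally uniformly, and the limit $q$ depends only on the limiting data. This is what we mean by the wave map with those data; compare \cite{KT}. It solves the equation in distributions. Indeed $\p_\pm q^j$, $\p_+\p_-q^j$ and $\p_+q^j\otimes\p_-q^j$ are bounded in $L^2_{loc}$, and one can pass to the limit in $\p_+q^j\otimes\p_-q^j=\p_+(q^j\otimes\p_-q^j)-q^j\otimes\p_+\p_-q^j$.

\section{Bootstrap: proof of Theorem \ref{T1}}
Constants depend only on $K$ and $\Lambda$. Take $\delta_0$ in Lemma \ref{Ldec} so small that $d(u,q)<\delta_0$ implies $|Q-q|\le1$ and the smallness of $\|v\|$ needed in Lemma \ref{Lkin}. Put $\Lambda_1=1+\sum_\pm\|Y'_\pm\|_{L^1(I)}$. Then
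\[
\e\le\e\Lambda_1\le\eta^{1/2}\le c^{1/2},\qquad\|Y_\pm\|_{L^\infty(I)}\lesssim\Lambda_1 .
\]

\subsection{The quantities}
Suppose that $d(u,q)<\delta_0$ on $\cT_s$. Extend $Y_\pm$ to vector fields along $Q$ on $\cT_s$ by
\[
\nabla_\mp Y_\pm=0.
\]
Then $|Y_\pm|_g=\ell_\pm$ is a function of $x^\pm$, bounded in $L^1\cap L^2$. Put $Z_\pm=X_\pm-Y_\pm^\mu e_\mu^\pm$. Then
\begin{equation}\label{Z}
\begin{gathered}
\|Z_\pm\|^2=\|X_\pm\|^2-2g(P_\pm,Y_\pm)+\ell_\pm^2,\\
\big|\|X_\pm\|-\ell_\pm\big|\le\|Z_\pm\|,\qquad\|X_\pm^\perp\|\le\|Z_\pm\|+C\rho\ell_\pm .
\end{gathered}
\end{equation}
Let $\cH=\cH(s)$ be the least number, not smaller than $\eta$, such that for both signs
\[
\int_\Sigma\big(\|Z_\pm\|^2+\|W\|^2\big)\le\cH\qquad\text{for every $\pm$-admissible }\Sigma\subset\cT_s .
\]
It is continuous in $s$. Our bootstrap assumption is
\begin{equation}\label{boot}
d(u,q)<\delta_0\ \text{ on }\cT_s,\qquad\cH T\le1.
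\end{equation}
By \eqref{rhoW}, \eqref{Z} and the Cauchy--Schwarz inequality, on every $\pm$-admissible segment
\begin{equation}\label{line}
\int_\Sigma\rho^2\lesssim\e^2\cH,\qquad\int_\Sigma\rho\|X_\pm\|\lesssim\e\cH^{1/2},\qquad\int_\Sigma\|Z_\pm\|\lesssim(\cH T)^{1/2},\qquad\int_\Sigma\|X_\pm\|\lesssim1.
\end{equation}
Also $\iint(\|Z_\pm\|^2+\|W\|^2)\lesssim\cH T$, where double integrals are over $\cT_s$. It follows that
\begin{equation}\label{tri1}
\iint\ell_+\|Z_+\|\|X_-\|\le\iint\ell_-\ell_+\|Z_+\|+\Big(\iint\ell_+^2\|Z_-\|^2\Big)^{1/2}\Big(\iint\|Z_+\|^2\Big)^{1/2}\lesssim\cH^{1/2}.
\end{equation}
Here we integrated first in $x^+$ in the first term, and first in $x^-$ in the integral of $\ell_+^2\|Z_-\|^2$. Since $\iint\ell_+^2\|X_-\|\lesssim1$ by \eqref{line}, we also have
\begin{equation}\label{tri2}
\iint\ell_+\|X_+\|\|X_-\|\lesssim1.
\end{equation}

\subsection{The distance to the moduli space}
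On $I$ we have $\int\rho^2\lesssim\e^2\eta$, $\int\|X^\perp_\pm\|^2\le\eta$ and $\int\|X_\pm\|^2\lesssim1$. Integrate $\p_\zeta\rho^2$ from a minimum point of $\rho$, using \eqref{drho}. This gives
\[
\sup_I\rho^2\lesssim\e\eta+\e\eta^{1/2}\sup_I\rho,\qquad\text{hence}\qquad\sup_I\rho^2\lesssim\e\eta .
\]
Since $\|Z_\pm\|\le\|X_\pm-n(Y_\pm)\|+C\rho\ell_\pm$, we get $\cH(0)\lesssim\eta$. This did not use the bound $\cH T\le1$, so \eqref{boot} holds with strict inequalities at $s=0$ if $c$ is small.

By \eqref{drho} and \eqref{Z}, $|\p_+\rho^2|\lesssim\rho\|Z_+\|+\rho^2(\ell_++\|Z_+\|)$. Integrating from $I$ in the direction $\p_+$ gives $\sup\rho^2\lesssim\e\cH+\e\cH^{1/2}\sup\rho$. Therefore
\begin{equation}\label{suprho}
\sup_{\cT_s}\rho^2\lesssim\e\cH.
\end{equation}
In particular $\rho\le1$ for small $c$, and Proposition \ref{Pred} applies.

\subsection{The relative energy}
By \eqref{cons}, \eqref{red} and \eqref{Z},
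\begin{equation}\label{rel}
\p_-\|Z_+\|^2+\p_+\|W\|^2=-2\p_+g(h_-,Y_+)+2g(h_-,\nabla_+Y_+)-2g(f_+,Y_+).
\end{equation}
We integrate this over $\Omega=\cT(x)\cap\cT_{s'}$, where $x\in\cT$ and $s'\le s$, and estimate the three terms on the right.

The first term gives integrals over horizontal sides and over a side parallel to $\p_-$. By \eqref{line} they are $O(\Lambda_1\e\cH^{1/2})$.

For the second term, $\nabla_-\nabla_+Y_+$ is the curvature of $M_N$ applied to $\p_-Q$, $\p_+Q$ and $Y_+$, so its norm is $O(\ell_+\|X_+\|\|X_-\|)$. On $I$ we have $\nabla_+Y_+=2\nabla_\zeta Y_+$, whose $L^1$ norm is $O(\Lambda_1)$. By \eqref{tri2},
\[
\int\sup_{x^-}|\nabla_+Y_+|\,dx^+\lesssim\Lambda_1 .
\]
With \eqref{line}, this gives $\iint|h_-||\nabla_+Y_+|\lesssim\Lambda_1\e\cH^{1/2}$.

For the third term, \eqref{line}, \eqref{tri1} and \eqref{suprho} give
\[
\iint\ell_+\rho\|X_+\|\|X_-\|\le\iint\ell_+^2\rho\|X_-\|+\sup\rho\iint\ell_+\|Z_+\|\|X_-\|\lesssim\e\cH^{1/2}+\e^{1/2}\cH.
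\]

Let $\Sigma_\pm$ be the side of $\Omega$ parallel to $\p_\pm$, and $\Sigma_0$ its top. Put $\cH_1=(\eta\cH)^{1/2}+\e^{1/2}\cH$. Since $\cH(0)\lesssim\eta\le\cH_1$, we have shown that
\begin{equation}\label{flux}
\int_{\Sigma_+}\|Z_+\|^2+\int_{\Sigma_-}\|W\|^2+\int_{\Sigma_0}\big(\|Z_+\|^2+\|W\|^2\big)\lesssim\cH_1+\iint_\Omega\ell_+\|W\|^2 .
\end{equation}
Let $\mathsf w(x^+)=\int\|W\|^2dx^-$, the integral being over the whole section of $\cT_s$. Taking $s'=s$ and $x^-$ maximal in \eqref{flux} gives $\mathsf w(x^+)\lesssim\cH_1+\int^{x^+}\ell_+\mathsf w$. As $\int\ell_+\lesssim1$, Gronwall's inequality gives $\mathsf w\lesssim\cH_1$. So the right side of \eqref{flux} is $O(\cH_1)$ for every $\Omega$.

The same holds with $+$ and $-$ exchanged. The two estimates together cover all the integrals in the definition of $\cH$. Hence $\cH\lesssim(\eta\cH)^{1/2}+\e^{1/2}\cH$. For small $c$ we conclude that
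\begin{equation}\label{Heta}
\cH\lesssim\eta.
\end{equation}

\subsection{Closing the bootstrap}
By \eqref{red} and \eqref{rot}, $Q$ solves \eqref{forced} with $k_-=h_-$, $k_+=\p_+Q-P_+$ and
\[
|k_\pm|\lesssim\rho\|X_\pm\|,\qquad|k_0|\lesssim\|W\|^2+\rho\|X_+\|\|X_-\|.
\]
Apply Lemma \ref{Lcomp} with $\lambda_\pm=C(\ell_\pm+|\p_\pm q|_g)$, $\mathsf z_\pm=C\|Z_\pm\|$ and $\gamma=C'(\eta T)^{1/2}$. By \eqref{kin}, \eqref{line} and \eqref{Heta},
\[
\int_I|\p_\tau Q-V_\tau|+\int_\Sigma|k_\pm|\lesssim\e\eta^{1/2}\le\eta .
\]
Also $\iint\|W\|^2\lesssim\eta T$, $\|X_\pm\|\lesssim\mathsf N_\pm$, and
\[
\iint\rho\,\mathsf N_\pm\|X_\mp\|\lesssim\iint\lambda_\pm\rho\|X_\mp\|+\iint\ell_\mp\rho\|Z_\pm\|+\iint\|Z_+\|\|Z_-\|\lesssim\e\eta^{1/2}+\e\eta+\eta T.
\]
Thus $\sup_{\cT_s}|Q-q|\lesssim\sigma+\eta T$.

Since $d(u,q)\le\|v\|+C|Q-q|$, for small $c$ we have improved \eqref{boot} to $d(u,q)\le\delta_0/2$ and $\cH T\le1/2$. By continuity, \eqref{boot} holds for every $s\le T$ for which the solution is given. Now \eqref{main1} and \eqref{main2} follow from the last bound on $Q-q$ and from \eqref{rhoW}, \eqref{Z}, \eqref{suprho} and \eqref{Heta}. \qed

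\section{Proofs of the approximation theorems}

\subsection{Proof of Corollary \ref{C1}}
By Section \ref{secwm}, the whole image of $q$ lies in a compact set. Take $Y_\pm=q_1\pm q_0'$. On every interval $I$ we have $\sigma=0$ and $\eta\lesssim\e^2$, with $\Lambda$ independent of $I$. Apply Theorem \ref{T1} with $T=\max(1,\tau)$ and any centre $\zeta_0$. Negative times follow by time reversal. \qed

\subsection{Proof of Theorem \ref{T2}}
Fix $I$ with $T\ge1$. Let $Y^\e_\pm$ be the convolution of $V^\e_\pm$ with a standard mollifier supported in $[-\e,\e]$. These functions are bounded in $L^2(I)$. The derivative of the mollifier has integral zero, so (H3) gives
\[
\|Y^\e_\pm-V^\e_\pm\|_{L^2(I)}+\e\|(Y^\e_\pm)'\|_{L^2(I)}\to0 .
\]
With (H2), it follows that $\eta\to0$.

Let $q^j$ be smooth wave maps whose data converge to $(q_0,q_1)$ in $H^1(I)\times L^2(I)$. We can choose $K$ and $\Lambda$ independently of $j$ and $\e$. Weak convergence of a bounded family in $L^2(I)$ implies uniform convergence of primitives. So by (H1), the number $\sigma$ computed with $q^j$ satisfies $\lim_j\limsup_\e\sigma=0$. Apply Theorem \ref{T1}, let $\e\to0$, and then let $j\to\infty$. This gives $\sup_\cT d(u^\e,q)\to0$, and \eqref{main2} gives (H2) on $I_\tau$, uniformly in $\tau$. The triangles and their time reflections exhaust $\R^{1+1}$.

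For existence, take the lifted data of any smooth pairs $(q_0^\e,q_1^\e)$ which converge to $(q_0,q_1)$ in $H^1_{loc}\times L^2_{loc}$, and apply Lemma \ref{Lgwp}. \qed

\subsection{Proof of Theorem \ref{T3}}
\textbf{The error of the lift.} Suppose that $\p_-q=0$ on an open set. There $U_q$ is independent of $x^-$ and has $A_-=0$. So $X_-=0$, $F_{03}=0$, $W_\pm=0$, $D_-X_+=0$ and $G_u^*X_+=0$. By Lemma \ref{Lfirst}, $U_q$ is an exact solution there. The same is true where $\p_+q=0$.

Since $\p_\pm q$ is supported in $|\tau\pm\zeta|\le R$, the error $\mathcal E=-(S_\Phi,S_1+iS_2,S_0,S_3)[U_q]$ is supported in $|\tau|+|\zeta|\le R$. By \eqref{Sform}, each of its components is $\e^2$ or $\e^3$ times a smooth $H^\infty$-valued function of $(\tau,\zeta)$. Let $\p^\gamma$ denote derivatives in $(t,z)$. Then
\begin{equation}\label{err}
\|\p^\gamma\mathcal E(t)\|_{H^k(\R^3)}\lesssim\e^{3/2+|\gamma|}.
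\end{equation}

\textbf{Gauge choice.} Write $U=U_q+w$, where $w=(\tilde u,w_0,w_3)$ and $\tilde u=(\tilde\varphi,w_1+iw_2)$. As in \cite{Gee}, put
\[
\mathcal G=-\p_tw_0+\sum_{j=1}^3\p_jw_j-(i\phi_q,\tilde\varphi)=-\p_tw_0+\p_zw_3-G_q^*\tilde u,
\]
and solve the system $S_\Phi=i\mathcal G\Phi$, $S_j=\p_j\mathcal G$. By \eqref{Sform} and \eqref{alg} it has the form
\begin{equation}\label{weq}
(\p_t^2-\p_z^2+\mathcal M)w=\mathcal E+\e\mathcal Pw+\mathcal N(w),\qquad\mathcal M=\operatorname{diag}(\cD_q^*\cD_q,L_q,L_q).
\end{equation}
Here $\mathcal M\ge0$ equals $-\Delta_y$ plus a first order operator in $y$. The first order operator $\e\mathcal P$ collects the linear terms which contain $A_0$, $A_3$ or a $(t,z)$-derivative of $U_q$. The terms of $\mathcal N$ are quadratic or cubic, with at most one first derivative. All coefficients are bounded with all their derivatives, uniformly in $\e$.

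Let $t_1=(R+1)/\e$. Set $w=0$ for $t\ge t_1$, and solve the semilinear wave system \eqref{weq} backwards. The identity $(S_\Phi,i\Phi)+\p_tS_0-\sum_{j=1}^3\p_jS_j=0$ holds for every field. It gives $(\p_t^2-\Delta_{y,z}+|\Phi|^2)\mathcal G=0$. Hence $\mathcal G=0$, and $U$ is a regular solution of \eqref{AHM} as long as it exists.

Put $[w]=\sum_{j\le k}\|\p_t^jw\|_{H^{k-j}(\R^3)}$. The solution continues, and stays in every Sobolev space, while $[w]$ is bounded. Assume that $[w]\le\e$ on $[t_*,t_1]$, where $t_*\ge-T/\e$. It suffices to show that $[w]\lesssim\e^{3/2}$ there.

\textbf{The zero modes.} At $t_1$ the solution has lifted data. Theorem \ref{T1}, applied backwards as in Corollary \ref{C1}, gives $|Q-q|\lesssim\e^2$ for $t_*\le t\le t_1$. By \eqref{zeromode}, the functions $c_\mu(t,z)=\ip{\tilde u}{n_\mu(q)}$ satisfy $|c_\mu|\lesssim\e^2+\|\tilde u\|^2$. By finite propagation speed they vanish for $|z|\ge C/\e$. Hence
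\begin{equation}\label{cmu}
\|c_\mu\|_{L^2(dz)}\lesssim\e^{3/2}+[w]^2\lesssim\e^{3/2}.
\end{equation}

\textbf{The energy.} Let
\[
\mathsf E(t)=\sum_{|\gamma|\le k-1}\int_{\R^3}|\p_t\p^\gamma w|^2+|\p_z\p^\gamma w|^2+(\mathcal M\p^\gamma w,\p^\gamma w).
\]
By \eqref{coer}, the positivity of $L_q$ and \eqref{cmu}, we have $\|w\|_{L^2(\R^3)}^2\lesssim\mathsf E+\e^3$. By the form of $\mathcal M$, the same bound follows for every derivative of order at most $k$ which contains at most one $y$-derivative. For the others, express $\Delta_yw$ from \eqref{weq} and use induction on the number of $y$-derivatives. The derivatives of $\mathcal N(w)$ of order at most $k-1$ are $O([w]^2)$ in $L^2(\R^3)$, because $k\ge3$. So the right side of \eqref{weq} contributes $O(\e^{3/2}+\e[w])$, and
\[
[w]^2\lesssim\mathsf E+\e^3.
\]
Each $(t,z)$-derivative of a coefficient of $\mathcal M$ is $O(\e)$. Differentiate \eqref{weq}, pair with $\p_t\p^\gamma w$, and use \eqref{err}. For $\gamma=0$, move the time derivative onto $\mathcal E$. We obtain
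\[
\Big|\frac d{dt}\Big(\mathsf E-2\int_{\R^3}(\mathcal E,w)\Big)\Big|\lesssim\e[w]^2+\e^{5/2}[w]+[w]^3\lesssim\e[w]^2+\e^4.
\]
Since $|\int(\mathcal E,w)|\lesssim\e^{3/2}[w]$, it follows that $[w](t)^2\lesssim\e^3+\e\int_t^{t_1}[w]^2$. Gronwall's inequality gives $[w]\lesssim\e^{3/2}$. This proves (a).

For (b), approximate $q_0'$ and $q_1$ in $L^1(\R)\cap L^2_{loc}$ by smooth compactly supported functions, keeping $q_0(0)$ fixed. The constant in \eqref{wmlip} does not depend on $I$, so the corresponding wave maps $q^j$ converge to $q$ uniformly on $\R^{1+1}$. Apply (a) to $q^j$, and let $j=j(\e)$ tend to infinity slowly enough. \qed

\section{Sharpness: proof of Theorem \ref{T4}}
By Lemma \ref{Lspec}, the bottom of the spectrum of $L_p$ is a simple eigenvalue $\omega(p)^2$, with a normalized eigenfunction $\psi_p>0$. Put
\[
\Psi_p=(0,\psi_p),\qquad\Xi_p=\omega(p)^{-1}\cD_p^*\Psi_p .
\]
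By \eqref{DD}, $\cD_p\Xi_p=\omega\Psi_p$ and $\|\Xi_p\|=1$. Moreover $G_p^*\Xi_p=0$, since $\psi_p$ is real, and $\Xi_p$ is orthogonal to the zero modes.

In both examples $0<\e\le\kappa$ with $\kappa$ small, and $0\le\tau\le1$. Constants are independent of $\e$ and $\kappa$.

\subsection{An excited shape mode}
Let $N\ge2$. By Lemma \ref{Lspec} there is $p$ with $d\omega(p)\ne0$. Take the data $u=u_p$, $X_\tau=\kappa\Xi_p$, $A_\zeta=F_{03}=0$. By uniqueness, the solution is independent of $\zeta$ and has $A_\zeta=0$. So $X_\pm=X$, $W_\pm=W$ and $\theta=0$. By \eqref{cons}, $\|X\|^2+\|W\|^2=\kappa^2$. Theorem \ref{T1} with $q\equiv p$, $Y_\pm=0$ and $T=1$ gives $|Q-p|\lesssim\kappa^2$, and \eqref{rhoW} gives $\|v\|_{H^1}\lesssim\e\kappa$.

Let $w=\ip W{\Psi_Q}$ and $x=\ip X{\Xi_Q}$. By \eqref{first}, \eqref{cons}, \eqref{alg} and \eqref{kin},
\[
\e w'=\omega(Q)x+O(\e\kappa^2),\qquad\e x'=-\omega(Q)w+O(\e\kappa^2).
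\]
Hence $w^2+x^2=\kappa^2+O(\kappa^3)$, and so $\|W-w\Psi_Q\|^2\le\kappa^2-w^2-x^2\lesssim\kappa^3$. Also $\e(wx)'=\omega(p)(\kappa^2-2w^2)+O(\kappa^3)$, which gives
\begin{equation}\label{equi}
\int_0^\tau w^2=\tfrac12\kappa^2\tau+O(\kappa^3).
\end{equation}
By \eqref{alg}, $\cD_Qv=\e W-\frac12v\diamond v$. So \eqref{coer} gives $\|v-\e\omega^{-1}w\,\Xi_Q\|\lesssim\e\kappa^{3/2}$. The first component of $\Xi_Q$ is $\omega^{-1}\phi_Q\psi_Q$. By first order perturbation theory for the eigenvalue,
\[
\ip{\Psi_Q}{\Xi_Q\diamond n_\mu}=\frac1{2\omega}\int\psi_Q^2\,\p_\mu|\phi_Q|^2=\p_\mu\omega .
\]
Since $\cD_un_\mu=v\diamond n_\mu$, Proposition \ref{Pred} now reads
\[
\nabla_\tau(P_+-h_-)=-w^2\operatorname{grad}_g\log\omega(Q)+O(\kappa^{5/2}).
\]
The field $P_+-h_-$ vanishes at $\tau=0$ and differs from $Q'$ by $O(\e\kappa^2)$. Therefore $|Q'|\lesssim\kappa^2(\tau+\e)$. Integrating twice and using \eqref{equi},
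\begin{equation}\label{drift}
Q(\tau)=p-\tfrac14\kappa^2\tau^2\operatorname{grad}_g\log\omega(p)+O(\kappa^{5/2}).
\end{equation}
So $|Q(1)-p|\gtrsim\kappa^2$ for small $\kappa$. For fixed $\kappa$, any limit of $Q$ as $\e\to0$ is independent of $\zeta$, starts at rest and is not constant. It is not a wave map. Conditions (H1) and (H3) hold because $u=u_p$ and $V_\pm=0$ initially.

Given $\e$, $T$ and $\eta_0$ as in (a), use this solution with $\e/T$ in place of $\e$ and with $\kappa^2=\eta_0T$. In the slow variables belonging to $\e$, it has $\|X_\pm\|=\kappa/T$ initially, so $\eta=4\eta_0+\e^2\le5\eta_0$ and $\sigma=0$. The time $1$ in \eqref{drift} becomes $T$. This proves (a).

\subsection{Resonant short waves}
Let $\omega=\omega(0)$ and $\psi=\psi_0$. Let $\mathbf e$ be the coordinate vector of $\Re p_0$. Put
\[
Y_\pm=\kappa\cos\Big(\frac{\omega(\zeta\pm\tau)}{2\e}\Big)\mathbf e,
\]
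and take the lifted data of $q_0=0$, $q_1=Y_+(0,\cdot)$. They satisfy (H1), with limit $(0,0)$, and (H2). The solution has period $4\pi\e/\omega$ in $\zeta$. A bar will denote the mean over a period. By \eqref{cons}, $\overline{\|X_\pm\|^2+\|W\|^2}=\frac12\kappa^2|\mathbf e|^2_{g(0)}$ at all times. Theorem \ref{T1}, applied with $q\equiv0$ and with zero in place of $Y_\pm$, shows that \eqref{dec} exists for $0\le\tau\le1$. By \eqref{suprho}, $\rho\le1$.

The rotation of the $y$-plane by $\pi/N$, combined with $\Phi\mapsto-\Phi$, preserves $u_0+H^\infty$ and the equations. It acts on $M_N$ by the linear map $p_j\mapsto e^{i\pi(N-j)/N}p_j$, which has no nonzero fixed vector and sends $\mathbf e$ to $-\mathbf e$. Up to gauge, it has the same effect on the data as a translation by half a period. By uniqueness for the Cauchy problem and in Lemma \ref{Ldec}, $\overline Q$ is a fixed vector. So $\overline Q=0$, and \eqref{kin} gives $|Q|\lesssim\e\kappa$.

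Regard $Y_\pm$ as vector fields along $Q$. Then $|\nabla_-Y_+|\lesssim\kappa\|X_-\|$ and $|\nabla_+Y_+|\lesssim\kappa/\e+\kappa\|X_+\|$. By \eqref{red} and \eqref{rhoW},
\[
\frac d{d\tau}\overline{g(P_+-h_-,Y_+)}=\overline{g(f_+,Y_+)+g(P_+,\nabla_-Y_+)-g(h_-,\nabla_+Y_+)}=O(\kappa^3).
\]
Thus $\overline{g(P_+,Y_+)}=\frac12\kappa^2|\mathbf e|_{g(0)}^2+O(\kappa^3)$, and likewise for the other sign. Expanding the square as in \eqref{Z}, and using \eqref{rot}, we get $\overline{\|X_\pm-n(Y_\pm)\|^2}\lesssim\kappa^3$. With $\xi_\pm=(X_\pm)_\phi$, it follows that
\begin{equation}\label{source}
\overline{\int(\xi_+,\xi_-)\psi\,dy}=\tfrac12\kappa^2\gamma_1\cos(\omega\tau/\e)+O(\kappa^{5/2}),\qquad\gamma_1=\int\psi\,|n(\mathbf e)_\phi|^2dy,
\end{equation}
where $n(\mathbf e)$ is taken at $p=0$. We have $\gamma_1>0$, because an element of $\ker\cD_0$ whose first component vanishes is zero.

Apply $\e D_-$ to the first equation in \eqref{cons}. This gives $\e^2D_-D_+W_++\cD_u\cD_u^*W_+=\e X_-\diamond X_+$. By \eqref{DD}, the real part of the second component is
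\[
\e^2\p_+\p_-B_2+(-\Delta_y+|\Phi|^2)B_2+|B_1|^2=\e^2(\xi_+,\xi_-).
\]
Let $w=\e^{-1}\overline{\ip{B_2}\psi}$ and $\mathsf m^2=\sup_{0\le\tau\le1}\overline{\|W\|^2}$. Then $|w|\le\mathsf m\lesssim\kappa$ and $w(0)=w'(0)=0$. Since $\||\Phi|^2-|\phi_0|^2\|\lesssim\e\kappa+\e\|W\|$, the last equation and \eqref{source} give
\[
\e^2w''+\omega^2w=\e\Big(\tfrac12\kappa^2\gamma_1\cos(\omega\tau/\e)+O(\kappa^{5/2}+\kappa\mathsf m)\Big).
\]
By Duhamel's formula,
\[
w(\tau)=\frac{\kappa^2\gamma_1\tau}{4\omega}\sin(\omega\tau/\e)+O(\kappa^{5/2}+\kappa\mathsf m).
\]
Choose $\tau\in[\frac12,1]$ where the sine equals $1$. For a fixed small $\kappa$ and all small $\e$ we obtain $\mathsf m\gtrsim\kappa^2$. This proves (b). \qed

\chapter{Appendix}

\begin{proof}[Proof of Lemma \ref{Ldec}]
After a gauge transformation, $u=u_p+w$ with $\|w\|<\delta_0$. For $v=\chi\cdot(u_p+w)-u_Q$ put
\[
\mathcal F(w;Q,\chi)=\big((\ip v{n_\mu(Q)})_\mu,\ G_Q^*v\big)\in\R^{2N}\times H^{-1}.
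\]
The map $\chi\mapsto e^{i\chi}-1$ is $C^2$ from $H^1$ to $L^2\cap L^4$. We have $L^{4/3}\subset H^{-1}$, and $G_Q^*$ does not differentiate $v_\phi$. So $\mathcal F$ is $C^2$ on $L^2\times\R^{2N}\times H^1$ near $(0;p,0)$, with bounds uniform in $p\in K$. Its derivative at that point is
\[
(\dot w;\dot Q,\dot\chi)\mapsto\big(\ip{\dot w}{n_\mu}-g_{\mu\nu}\dot Q^\nu,\ G_p^*\dot w+L_p(\dot\chi-\chi_\mu\dot Q^\mu)\big),
\]
which is invertible in $(\dot Q,\dot\chi)$. The implicit function theorem gives a zero with $|Q-p|+\|\chi\|_{H^1}\lesssim\|w\|$, unique in a ball of fixed radius. Then $\|v\|\lesssim\|w\|$, and Taylor's formula for the first component gives \eqref{zeromode}.

The equation $G_Q^*v=0$ is a semilinear elliptic equation for $\chi$, and bootstrapping gives $\chi\in H^\infty$. By elliptic regularity, the derivative of $\mathcal F$ in $(Q,\chi)$ at the solution is also an isomorphism $\R^{2N}\times H^{k+2}\to\R^{2N}\times H^k$. The implicit function theorem in these spaces gives smooth dependence on parameters.

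Let $(Q,\chi)$ be any solution of \eqref{dec} with $|Q-p|+\|v\|$ small. Then $\delta=\|\chi\cdot u_p-u_p\|$ is small, and $\delta^2=\|\nabla\chi\|^2+\|(e^{i\chi}-1)\phi_p\|^2$. The positivity of $L_p$ gives $\|e^{i\chi}-1\|\lesssim\delta$. Let $\Theta(s)=\int_0^s|e^{is'}-1|ds'$. By the Sobolev inequality, $\|\Theta(\chi)\|\lesssim\|\nabla\Theta(\chi)\|_{L^1}\lesssim\delta^2$. Since $|s|\lesssim|e^{is}-1|+|\Theta(s)|$, we get $\|\chi\|_{H^1}\lesssim\delta$. So $(Q,\chi)$ is the zero found above.

Hence $(Q,v)$ depends only on the gauge class of $u$, which gives the first estimate in \eqref{decest}. If $p'\in K$ also satisfies $d(u,p')<\delta_0$, then $\||\phi_p|-|\phi_{p'}|\|<2\delta_0$. The map $p\mapsto1-|\phi_p|$ is continuous and injective from $K$ to $L^2$. So $|p-p'|$ is small when $\delta_0$ is, and uniqueness shows that $(Q,\chi)$ does not depend on $p$.

Finally, \eqref{alg} gives $B(u_Q+v)=\cD_Qv+\frac12v\diamond v$. By \eqref{coer} and the inequality $\|v\|_{L^4}^2\lesssim\|v\|\|v\|_{H^1}$, we have $\|v\|_{H^1}\lesssim\|B(u)\|+\|v\|\|v\|_{H^1}$. The last term is absorbed.
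\end{proof}

\begin{lemma}\label{Lgwp}
Suppose that at $\tau=0$ the data $u-u_0$, $A_\zeta$, $X_\tau$, $F_{03}$ are smooth functions of $\zeta$ with values in $H^\infty$, and that $\p_\zeta F_{03}=G_u^*X_\tau$. Then \eqref{AHM} has a unique smooth solution on $\R^{1+3}$ with $A_0=0$ and these data, and it is regular.
\end{lemma}
\begin{proof}
Goganov and Kapitanski \cite{GK}, extending \cite{EM}, proved global unique solvability of the Yang--Mills--Higgs equations on $\R^{1+3}$ in the temporal gauge. Their theorem covers data in local Sobolev spaces which satisfy the constraint, any compact gauge group, and any invariant nonnegative potential of degree at most four, symmetry breaking included. Smoothness of the data persists. It remains to check the decay in $y$.

When $A_0=0$, the vector $\Upsilon=(\Phi-1,A_j,D_j\Phi,F_{jk})$ solves a semilinear symmetric hyperbolic system with constant principal part and unit speed. The nonlinearity is a polynomial vanishing at $\Upsilon=0$. Fix $T$ and $k\ge2$. The energy estimate on cones shows that if $\Upsilon(0)$ is small in $H^k$ on a ball of radius $T+1$, then for $|t|\le T$ the $H^k$ norm of $\Upsilon(t)$ on the concentric unit ball is at most a constant times that norm.

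Apply this to balls centred at lattice points with $|z|\le T+1$ and $|y|$ large, after the gauge transformation by $-N\arg y$ on each ball. The initial norms are square summable, and so all but finitely many are small. Summing, $u-u_0$ and $A_3$ are bounded in $H^k(\R^2\times[-T,T])$ for $|t|\le T$. The equations give the same for all time derivatives.
\end{proof}

The completeness statement in the last lemma is known; see \cite[Lemma 2.6]{LO} for another proof.

\begin{lemma}\label{Lspec}
The metric $g$ is complete. The bottom of the spectrum of $L_p$ is a simple eigenvalue $\omega(p)^2\in(0,1)$ with a positive eigenfunction $\psi_p\in H^\infty$, and both depend smoothly on $p$. If $N\ge2$, then $\omega$ is not constant.
\end{lemma}
\begin{proof}
Let $\varrho_j$ be the squared modulus of the Higgs field of a single vortex at $z_j$. The function $\gamma=\log|\phi_p|^2-\sum\log\varrho_j$ is smooth and tends to zero at infinity. Since $\sum(1-\varrho_j)\ge1-\prod\varrho_j$, it satisfies $\Delta\gamma\ge|\phi_p|^2-\prod\varrho_j=(e^\gamma-1)\prod\varrho_j$. By the maximum principle,
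\begin{equation}\label{prod}
|\phi_p|^2\le\prod_j\varrho_j.
\end{equation}
Along a path $p(s)$ we have $\big|\p_s|\phi_p|\big|\le|n(p')|$ pointwise. If the path has finite length, $1-|\phi_p|$ therefore stays in a compact subset of $L^2$. By \eqref{prod}, no zero can then leave every disc. So paths of finite length stay in compact sets, and $g$ is complete.

We have $L_p=-\Delta+1-(1-|\phi_p|^2)$, where $1-|\phi_p|^2$ is positive and decays exponentially. In two dimensions such an operator has an eigenvalue below its essential spectrum $[1,\infty)$ \cite{Sim}. The lowest one is simple and has a positive eigenfunction, so it depends smoothly on $p$. It is positive because $L_p$ is.

Let $\omega_1$ be the value of $\omega$ for $N=1$, and let $N\ge2$. By \eqref{prod}, $|\phi_p|^2<\varrho_1$ almost everywhere, so $\omega(p)<\omega_1$. Now let all the distances $|z_i-z_j|$ tend to infinity. The functions $1-|\phi_p|^2$ and $\sum(1-\varrho_j)$ both have integral $4\pi N$. Both dominate $1-\prod\varrho_j$, whose integral tends to $4\pi N$. Their difference is bounded and tends to zero in $L^1$, hence in $L^2$. So $\omega(p)^2$ differs by $o(1)$ from the bottom of the spectrum of $-\Delta+1-\sum(1-\varrho_j)$. Localizing with a slowly varying quadratic partition of unity which separates the $z_j$ shows that this is at least $\omega_1^2-o(1)$. Thus $\omega(p)\to\omega_1$, and $\omega$ is not constant.
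\end{proof}

\begin{thebibliography}{99}
\bibitem{ABQ} S. Alameda-Calvo, J. J. Blanco-Pillado and J. Queiruga, \emph{Localized vector modes on local cosmic strings}, arXiv:2607.16120.
\bibitem{AMMW} A. Alonso Izquierdo, N. S. Manton, J. Mateos Guilarte and A. Wereszczynski, \emph{Collective coordinate models for 2-vortex shape mode dynamics}, Phys. Rev. D 110 (2024), 085006.
\bibitem{BJQU} J. J. Blanco-Pillado, D. Jim\'enez-Aguilar, J. M. Queiruga and J. Urrestilla, \emph{The dynamics of domain wall strings}, arXiv:2209.12945.
\bibitem{BJR} Z. Brze\'zniak, J. Jendrej and N. Rana, \emph{Wave maps in dimension $1+1$ with an external forcing}, arXiv:2404.09195.
\bibitem{Dz} J. Dziarmaga, \emph{Travelling waves in multivortex configurations}, arXiv:hep-th/9403120.
\bibitem{EM} D. M. Eardley and V. Moncrief, \emph{The global existence of Yang--Mills--Higgs fields in 4-dimensional Minkowski space}, I and II, Comm. Math. Phys. 83 (1982), 171--191 and 193--212.
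\bibitem{Gee} A. Geevechi, \emph{A gluing problem for a gauged hyperbolic PDE}, PhD thesis, University of Toronto, 2024.
\bibitem{GJ} A. Geevechi and R. L. Jerrard, \emph{Adiabatic approximation of Abelian Higgs models}, arXiv:2512.12525.
\bibitem{GK} M. V. Goganov and L. V. Kapitanski, \emph{On the global solution of the Cauchy problem for the Yang--Mills--Higgs equations}, Zap. Nauchn. Sem. LOMI 147 (1985), 18--48.
\bibitem{Gu} C.-H. Gu, \emph{On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space}, Comm. Pure Appl. Math. 33 (1980), 727--737.
\bibitem{JT} A. Jaffe and C. Taubes, \emph{Vortices and Monopoles}, Birkh\"auser, 1980.
\bibitem{KT} M. Keel and T. Tao, \emph{Local and global well-posedness of wave maps on $\R^{1+1}$ for rough data}, Int. Math. Res. Not. (1998), 1117--1156.
\bibitem{LO} Y. Li and G. Orriols, \emph{Abelian Higgs vortices near a minimal surface with multiplicity}, arXiv:2612.13682.
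\bibitem{Man} N. S. Manton, \emph{A remark on the scattering of BPS monopoles}, Phys. Lett. B 110 (1982), 54--56.
\bibitem{Pal} R. V. Palvelev, \emph{Scattering of vortices in the Abelian Higgs model}, Theoret. Math. Phys. 156 (2008), 1028--1040; \emph{Justification of the adiabatic principle in the Abelian Higgs model}, Trans. Moscow Math. Soc. 72 (2011), 219--244.
\bibitem{RU} H. Rubin and P. Ungar, \emph{Motion under a strong constraining force}, Comm. Pure Appl. Math. 10 (1957), 65--87.
\bibitem{Sim} B. Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Ann. Physics 97 (1976), 279--288.
\bibitem{Stu} D. Stuart, \emph{Dynamics of Abelian Higgs vortices in the near Bogomolny regime}, Comm. Math. Phys. 159 (1994), 51--91.
\bibitem{VV} Vachaspati and T. Vachaspati, \emph{Travelling waves on domain walls and cosmic strings}, Phys. Lett. B 238 (1990), 41--44.
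\end{thebibliography}
\end{document}
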